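\documentclass[aps,prl,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Exact finite-size scaling functions for the critical Ising model
on the M\"obius strip and the Klein bottle}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We obtain in closed form the scaling limit of all spin correlation
functions of the critical square-lattice Ising model on the M\"obius strip
and the Klein bottle, for every aspect ratio $a$. Convergence is proved
from the lattice model. This determines exactly the limiting magnetization
distribution and the critical Binder parameter. For $a\to\infty$ the Binder
parameter of either surface is asymptotically four times that of the torus.
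A sum rule with an exponentially small remainder connects the magnetization
cumulants of the M\"obius strip, the Klein bottle, and the cylinder.
For $a\to0$ the effect of the twist is exponentially small, with explicit
rates.
\end{abstract}

\maketitle

A critical system remembers its shape and its boundary conditions however
large it is, because both enter the finite-size scaling (FSS) functions.
Kaneda and Okabe \cite{ko} examined this effect for the Ising model on two
non-orientable surfaces, the M\"obius strip and the Klein bottle. Their
Monte Carlo data show that the twist raises the Binder parameter at large
aspect ratio and hardly affects it at small aspect ratio. They asked for
exact relations among the Binder parameters of different geometries.
The partition functions of these two surfaces are now well understood
\cite{yamaguchi,luwu,chui,cimasoni}, but the magnetization distribution
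requires multispin correlations. On the torus such correlations were
predicted by Di Francesco, Saleur, and Zuber \cite{dsz} and used to compute
moment ratios \cite{salas}. Their convergence has been proved for planar
domains \cite{chi,chi2} and recently for the torus \cite{bi}. For
non-orientable surfaces there is an abstract construction in conformal
field theory \cite{felder}, and there are explicit field-theoretical
correlators on the projective plane, which has one crosscap and no shape
parameter \cite{fps,zwwt}. On the lattice, the overlaps of crosscap states
\cite{zwwt,zytz} and the limits of the spin form factors of the quantum
chain \cite{liu} have been calculated. To our knowledge, neither closed
formulas nor a convergence proof has been given for the multispin
correlations on the M\"obius strip or the Klein bottle.

In this Letter we supply both, and we apply them to the magnetization.
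We take spins $s=\pm1$ on an $L_1\times L_2$ lattice at the critical
coupling, $\sinh2\beta=1$, and let $L_1,L_2\to\infty$ with $L_1/L_2\to a$.
The $y$ direction, of length $L_2$, is closed with a reflection of $x$ for
the Klein bottle (K) and the M\"obius strip (M), and without it for the
torus (T) and the cylinder (C). The $x$ direction is periodic for K and T
and free for M and C. In the twisted systems a column and its mirror image
form a single ring of $N=2L_2$ sites. These systems are therefore tubes of
half the length and twice the circumference, closed at each reflection axis
by a crosscap, which joins antipodal points \cite{tang}. An axis may pass
through sites or through bonds, and we allow both. For T and C we take
$N=L_2$ even. With lattice spacing $\delta=2\pi/N$, a point of the tube is
$z=x+iy\in\Omega=(0,t)\times[0,2\pi)$, as listed in Table~\ref{tab}.

\begin{table}[h]
\caption{The four geometries as tubes of circumference $2\pi$ and length
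$t$. The labels $\nu$ and $\mu$ describe the two ends.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccc}
geometry & $N$ & $t$ & end at $x=0$ & end at $x=t$\\
\hline
Klein bottle & $2L_2$ & $\pi a/2$ & crosscap, $\nu=\pm1$ & crosscap, $\mu=\pm1$\\
M\"obius strip & $2L_2$ & $\pi a/2$ & free, $\nu=0$ & crosscap, $\mu=\pm1$\\
cylinder & $L_2$ & $2\pi a$ & free, $\nu=0$ & free, $\mu=0$\\
torus & $L_2$ & $2\pi a$ & none & none\\
\end{tabular}
\end{ruledtabular}
\end{table}

For $\mu,\nu\in\{0,\pm1\}$ put $q=(-1)^{\mu+\nu}e^{-2t}$,
$(w;q)=\prod_{m\ge0}(1-wq^m)$, and
\begin{equation}
 E(z)=\left|2\sinh\frac z2\;\frac{(qe^{z};q)(qe^{-z};q)}{(q;q)^2}\right| ,
\end{equation}
which is the modulus of a normalized Jacobi function $\vartheta_1$.
For even $n\ge0$ define
\begin{align}
 S_{\mu,\nu}&=\frac{2^{-n/2}}{(q;q)}\prod_{j=1}^nE(2x_j+i\pi\nu)^{-1/4}
 \sum_{\epsilon\in\{\pm1\}^n}\Theta_\epsilon
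 \prod_{j<l}\left[\frac{E(z_j-z_l)}{E(z_j+\bar z_l+i\pi\nu)}
 \right]^{\epsilon_j\epsilon_l/2},
 \label{S}\\
 \Theta_\epsilon&=(-1)^{\Delta}\sum_{Q\in\mathbb Z}
 i^{\,\mu Q^2+\nu(Q-\Delta)^2}\,e^{-tQ^2+Q\sum_j\epsilon_jx_j},
 \qquad \Delta=\frac12\sum_j\epsilon_j .
\end{align}
With the principal square root, let
\begin{equation}
 Y_n^{\rm K}=\re\sqrt{iS_{1,1}}+\re\sqrt{S_{1,-1}},\qquad
 Y_n^{\rm M}=\re\sqrt{e^{i\pi/4}S_{1,0}},\qquad
 Y_n^{\rm C}=\sqrt{S_{0,0}} .
 \label{Y}
\end{equation}
Let $C_\sigma$ be the amplitude in the infinite-plane law
$\la s_0s_r\ra\sim C_\sigma^2|r|^{-1/4}$. Our main result is the following.

(I) {\it For the Klein bottle and the M\"obius strip, every $a>0$, every
even $n$, and sites $u_j$ tending to points $z_j\in\Omega$ with distinct
real parts,}
\begin{equation}
 (C_\sigma\delta^{1/8})^{-n}\la s_{u_1}\cdots s_{u_n}\ra\;\longrightarrow\;
 G_n(z_1,\dots,z_n)=Y_n/Y_0 .
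 \label{main}
\end{equation}
Odd correlations vanish by symmetry. The proof also covers the cylinder,
for which convergence is known \cite{chi2}.

(II) {\it The total magnetization
$\Phi=C_\sigma^{-1}\delta^{15/8}\sum_us_u$ converges in distribution and
with all its moments. For every complex $h$,}
\begin{equation}
 \la e^{h\Phi}\ra\longrightarrow\sum_{n\ {\rm even}}\frac{h^n}{n!}I_n,
 \qquad I_n=\int_{\Omega^n}G_n\,d^2z_1\cdots d^2z_n .
 \label{mgf}
\end{equation}
For the twisted systems the magnetization per site obeys
$mL^{1/8}=C_\sigma(\pi^2L_1/L_2)^{-15/16}\Phi$, with $L=(L_1L_2)^{1/2}$.
Equation (\ref{mgf}) thus gives the Laplace transform of the FSS limit of
the distribution $p(m)$. The Binder parameter of Ref.~\cite{ko} tends to
\begin{equation}
 g(a)=\frac12\Big(3-\frac{I_4}{I_2^2}\Big).
\end{equation}

The derivation uses the free-fermion form of the transfer matrix
\cite{free}, the boson-fermion correspondence \cite{kac}, and standard
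correlation inequalities \cite{ineq}. We also use two consequences of
Theorems 1.1 and 1.2 of Ref.~\cite{chi}. At the center of a box of radius
$r$ with plus boundary spins,
\begin{equation}
 \la s\ra^+\le Cr^{-1/8}.
 \label{box}
\end{equation}
In a fixed square with plus or free boundary,
$(C_\sigma\delta^{1/8})^{-2}\la s_zs_w\ra$ has a positive limit, which is
asymptotic to $|z-w|^{-1/4}$ as $w\to z$. Throughout, $c$ and $C$ are
positive constants independent of $N$. Bosonizing two copies of the model
is a classical idea \cite{zi,dsz}. The splitting of a crosscap into two
Gaussian states, which are then bosonized separately, is due to Zhang
{\it et al.} \cite{zwwt}. Two further arguments turn this into a lattice
theorem. We identify the limiting spin operator from locality and
Eq.~(\ref{box}), and we select the square roots by positivity.

We first fix the notation for the transfer matrix along the tube. It is
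$V\propto V_y^{1/2}V_xV_y^{1/2}$, normalized to have largest eigenvalue 1,
where $V_y=\exp(\beta\sum_js_js_{j+1})$, $V_x=\exp(\beta\sum_j\tau_j)$,
and $\tau_j$ flips $s_j$. Introduce fermions by $\tau_j=1-2f_j^\dagger f_j$
and $s_j=\tau_1\cdots\tau_{j-1}(f_j+f_j^\dagger)$. Their vacuum
$|\emptyset\ra$ is the uniform sum of all spin configurations, and
$s_js_{j+1}=(f_j^\dagger-f_j)(f_{j+1}^\dagger+f_{j+1})$. Antiperiodic (NS)
and periodic (R) fermions give two operators $V_{\rm NS}$ and $V_{\rm R}$,
each acting on a copy of the full $2^N$-dimensional space. We define
parity as $\prod_j\tau_j$ in NS and as $-\prod_j\tau_j$ in R, so that
$s_j$ maps NS to R and preserves parity. The even parts of $V_{\rm NS}$
and $V_{\rm R}$ make up $V$. The odd parts make up the transfer matrix of
a ring with one antiferromagnetic bond.

Write $f_j=N^{-1/2}\sum_\theta e^{i\theta j}\hat f_\theta$ with
$\theta=k\delta$, where $k$ is half-odd in NS and integer in R. For
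$0<\theta<\pi$ let
$P_\theta^\dagger=i\hat f_\theta^\dagger\hat f_{-\theta}^\dagger$, and let
$Z,X$ be the Pauli matrices in the basis
$|\emptyset\ra,P_\theta^\dagger|\emptyset\ra$. With
$Z_\theta=-Z\cos\theta+X\sin\theta$, the transfer matrix acts on this
pair as
\begin{gather}
 V_\theta=e^{\beta Z_\theta}e^{2\beta Z}e^{\beta Z_\theta}
 =\cosh\gamma+\sinh\gamma\,(Z\cos2\phi+X\sin2\phi),\\
 \cosh\gamma=2-\cos\theta,\qquad
 2\phi=\frac\pi2-\theta+\arctan\Big(\sqrt2\tan\frac\theta2\Big).
\end{gather}
The angle $\phi\in[0,\pi/4]$ is smooth on $[0,\pi]$, with $\phi(0)=\pi/4$
and $\phi(\pi)=0$. The annihilation operators of the normal modes are
\begin{equation}
 \psi_k=e^{i\pi/4}(\hat f_\theta\cos\phi-i\hat f_{-\theta}^\dagger\sin\phi),
 \qquad
 \bar\psi_k=e^{-i\pi/4}(\hat f_{-\theta}\cos\phi+i\hat f_{\theta}^\dagger\sin\phi),
 \label{modes}
\end{equation}
and $\psi_{-k}=\psi_k^\dagger$, $\bar\psi_{-k}=\bar\psi_k^\dagger$. The
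same formulas give the zero modes at $\theta=0$ and the single mode
$\psi_{N/2}$ at $\theta=\pi$. The operator $i\psi_{-k}\bar\psi_{-k}$ takes
the leading eigenvector $e_0=(\cos\phi,\sin\phi)$ of $V_\theta$ to
$e_1=(-\sin\phi,\cos\phi)$.

Put $V_{\rm NS,R}=e^{-\delta H_N}$. The one-particle energies
$\gamma/\delta$ lie between $c|k|$ and $|k|$ and tend to $|k|$. The
ground-state energy is 0 in NS and tends to $1/8$ in R. We embed the
lattice spaces in the Fock spaces with all $k$ allowed. Then
$e^{-xH_N}\to e^{-xH}$ in trace norm for $x>0$. Here $H=\cL+\bar\cL$, and
$\cL=\sum_{k>0}k\psi_{-k}\psi_k$ with $1/16$ added in R, and similarly for
$\bar\cL$. On even states a translation by $y$ is $e^{-iy(\cL-\bar\cL)}$.
We call the even ground states $|0\ra$ and $|{\rm R}\ra$. The mode
$\theta=0$ is occupied in the latter, so
\begin{equation}
 \psi_0\bar\psi_0|{\rm R}\ra=-\tfrac i2|{\rm R}\ra .
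 \label{zero}
\end{equation}
In the basis $\prod_{j\in A}s_j|\emptyset\ra$, $A\subset\{1,\dots,N\}$,
which we call the high-temperature basis, $V_x^{1/2}$, $V_y^{1/2}$, and
$s_j$ have nonnegative entries. By the Perron-Frobenius theorem in each
spin-flip sector, $|0\ra$ and $|{\rm R}\ra$ are invariant under all
symmetries of the ring.

Next we treat the ends of the tube. A crosscap through sites is the vector
$\prod_{j=1}^{N/2}(1+s_js_{j+N/2})|\emptyset\ra=v_{\rm e}+v_{\rm o}$, where
$v_{\rm e}$ and $v_{\rm o}$ collect the terms with an even and an odd
number of factors $s_js_{j+N/2}$. It equals $(v_1+v_{-1})/\sqrt2$, where
\begin{align}
 v_\nu&=e^{i\pi\nu/4}v_{\rm e}+e^{-i\pi\nu/4}v_{\rm o}
 \label{split}\\
 &=e^{i\pi\nu/4}\exp\Big(-i\nu\sum_{j=1}^{N/2}f_j^\dagger f_{j+N/2}^\dagger\Big)|\emptyset\ra
 =e^{i\pi\nu/4}\prod_{k>0}(1-e^{i\pi\nu k}P_\theta^\dagger)|\emptyset\ra .
 \nonumber
\end{align}
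The second equality holds because reordering a term with $r$ pairs gives
$(-1)^{r(r-1)/2}$. The third is the NS Fourier transform.

The factor for one pair is
$(1,i\zeta_k)=e^{i\zeta_k\phi}(e_0+i\zeta_ke_1)$, with
$\zeta_k=-\nu(-1)^{k-1/2}$. Since $\phi$ is smooth and vanishes at $\pi$,
the alternating sum $\sum_k\zeta_k\phi(k\delta)$ tends to
$-\nu\phi(0)/2=-\nu\pi/8$. Hence
\begin{equation}
 v_\nu\longrightarrow e^{i\pi\nu(\cL+1/8)}|F\ra,\qquad
 |F\ra=\prod_{k>0}(1-i\psi_{-k}\bar\psi_{-k})|0\ra .
 \label{ends}
\end{equation}

A crosscap through bonds is obtained by applying $V_y^{1/2}V_x^{1/2}$ to
the one through sites. On each pair this operator is
$e^{\beta Z_\theta}e^{\beta Z}=V_\theta^{1/2}O_\theta$, where $O_\theta$ is
a rotation by a smooth angle $\omega(\theta)$. The left side has positive
trace, so $|\omega|<\pi/2$. It is diagonal at $\theta=0,\pi$, so $\omega$
vanishes there. The rotation merely replaces $\phi$ by $\phi-\omega$ in
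the alternating sum. Thus Eq.~(\ref{ends}) holds again, up to a positive
factor independent of $\nu$.

A free end is $v_0\propto V_y^{1/2}|\emptyset\ra$. Its pair factor
$e^{\beta Z_\theta}(1,0)$ has a positive $e_0$ component on all of
$[0,\pi]$. The ratio of its $e_1$ and $e_0$ components is therefore
bounded, and it tends to $-1$ as $\theta\to0$. So Eq.~(\ref{ends}) also
holds for $\nu=0$. In all three cases a state with $r$ pairs has
coefficient at most $C^r$. The convergence is therefore in norm once
$e^{-xH_N}$, $x>0$, has been applied.

We now turn to the spin operator $\sigma_N=s_N/(C_\sigma\delta^{1/8})$ at
$y=0$, regarded as a map from NS to R. For $1\le r\le N/4$, an entry of
$V^rs_NV^r$ in the spin basis is the entry of $V^{2r}$ times a conditional
expectation of one spin. By monotonicity in the boundary spins and
Eq.~(\ref{box}), this expectation has modulus at most $Cr^{-1/8}$. The
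same is true with an antiferromagnetic seam, which can be gauged away
inside the box. Entrywise domination by a nonnegative matrix bounds the
operator norm, so
\begin{equation}
 \|e^{-xH_N}\sigma_Ne^{-xH_N}\|\le Cx^{-1/8},\qquad 0<x\le1 .
 \label{bound}
\end{equation}
For $x<\delta$ this follows from $\|s_N\|=1$. Pass to a subsequence along
which all Fock matrix elements of $\sigma_N$ converge. The limit $\sigma$
obeys the same bound.

Take two copies of the system, with anticommuting fermions $\psi^{1,2}$
and $\bar\psi^{1,2}$, and put $\cO=\sigma\otimes\sigma$. With $H$ and
$\cL$ now summed over the copies,
\begin{equation}
 \|e^{-xH}\cO e^{-xH}\|\le Cx^{-1/4}.
 \label{bound2}
\end{equation}
Let $\psi(y)=\sum_k\psi_ke^{iky}$ and
$\bar\psi(y)=\sum_k\bar\psi_ke^{-iky}$. For any two of the four fields,
$\chi$ and $\chi'$, and any Fock states $\xi,\xi'$, we have
\begin{equation}
 \la\xi'|[\chi(y)\chi'(y'),\cO]|\xi\ra=0
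 \quad\text{as a distribution on }0<y,y'<2\pi .
 \label{local}
\end{equation}
To see this, note that $s_N$ commutes with
$(e^{\pm i\pi/4}f_j+e^{\mp i\pi/4}f_j^\dagger)/\sqrt2$ for $j<N$. By
Eq.~(\ref{modes}), the Fourier components of these operators are $\psi_k$
and $\bar\psi_k$ up to $O(|k|/N)$ in norm, and they change the energy by
at most $|k|$. Smear them with smooth functions supported in $(0,2\pi)$.
The resulting Fourier coefficients, NS or R, decay faster than any power,
uniformly in $N$. The matrix elements of $\sigma_N$ grow at most as a
power of the energy, by Eq.~(\ref{bound}). Dominated convergence gives
Eq.~(\ref{local}).

The boson-fermion correspondence \cite{kac} states the following. The
currents $J_n=i\sum_k\psi^1_k\psi^2_{n-k}$ and
$\bar J_n=-i\sum_k\bar\psi^1_k\bar\psi^2_{n-k}$ are two commuting sets of
oscillators, with $[J_m,J_n]=m\delta_{m+n,0}$. The doubled space contains
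one oscillator Fock space for each pair of eigenvalues $(Q,\bar Q)$ of
$(J_0,\bar J_0)$. These are integers in NS and half-odd in R, and
$\cL=J_0^2/2+\sum_{n>0}J_{-n}J_n$. With
$\Psi^\pm=(\psi^1\mp i\psi^2)/\sqrt2$ and
$\bar\Psi^\pm=(\bar\psi^1\pm i\bar\psi^2)/\sqrt2$,
\begin{gather}
 B(y,y')\equiv i\Psi^+(y)\bar\Psi^+(y')
 =Ue^{-iy(J_0+1/2)+iy'(\bar J_0+1/2)}\,W_1(y)\bar W_1(y'),
 \label{bf}\\
 W_\alpha(y)=\exp\Big(\alpha\sum_{n>0}\frac{J_{-n}}ne^{-iny}\Big)
 \exp\Big(-\alpha\sum_{n>0}\frac{J_n}ne^{iny}\Big).
\end{gather}
Here $\bar W_\alpha$ is obtained by $J\to\bar J$ and $y\to-y$. The unitary
$U$ raises both charges by one and commutes with the oscillators.

Equations (\ref{bound2}) and (\ref{local}) determine $\cO$. Only
$O(1+|n|)$ terms of the sum defining $J_n$ contribute to
$d_n=\la\xi'|[J_n,\cO]|\xi\ra$. After smearing in $y$, the left side of
Eq.~(\ref{local}) for $\psi^1(y)\psi^2(y+\eta)$ is therefore continuous in
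$\eta$, and we may put $\eta=0$. Thus $\sum_nd_ne^{iny}$ is supported at
$y=0$, and $d_n$ is a polynomial in $n$. For large $|n|$, the operator
$J_n$ takes a fixed Fock state to a vector of norm $O(|n|^{1/2})$ and
energy $O(|n|)$. Equation (\ref{bound2}) with $x=1/|n|$ then gives
$d_n=O(|n|^{3/4})$. The polynomial must be constant:
\begin{equation}
 [J_n,\cO]=[J_0,\cO],\qquad[\bar J_n,\cO]=[\bar J_0,\cO].
\end{equation}
Consequently a block of $\cO$ that changes the charges by
$(\alpha,\bar\alpha)$ is a multiple of $W_\alpha(0)\bar W_{\bar\alpha}(0)$.
Applied to an oscillator vacuum and followed by $e^{-xH}$, this operator
gives a vector whose norm grows as $x^{-(\alpha^2+\bar\alpha^2)/2}$ for
$x\to0$. Since $\alpha$ and $\bar\alpha$ are half-odd, Eq.~(\ref{bound2})
allows only $\alpha,\bar\alpha=\pm1/2$.

It remains to find the multiples. Equation (\ref{zero}) shows that
$J_0=\bar J_0$ on $|{\rm RR}\ra=|{\rm R}\ra\otimes|{\rm R}\ra$. Also
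$\la{\rm RR}|J_0|{\rm RR}\ra=0$, because $J_0$ is odd in each copy. We may
therefore write $|{\rm RR}\ra=(|\frac12\ra+|-\frac12\ra)/\sqrt2$, where
$|Q\ra$ is a normalized oscillator vacuum with $\bar Q=Q$. Equation
(\ref{zero}) also gives $\la{\rm RR}|B|{\rm RR}\ra=1/2$, so
$U|-\frac12\ra=|\frac12\ra$. Starting from these states and from the
doubled NS vacuum $|0\ra$, we fix all phases by $|Q+1\ra=U|Q\ra$. Parity
equals $(-1)^{Q-\bar Q}$ in both sectors and is preserved by $\cO$. Hence
$\bar\alpha=\alpha$, and $\cO$ and its adjoint preserve the subspace
$\bar Q=Q$.

Put $c_\alpha(Q)=\la Q+\alpha|\cO|Q\ra$ for integer $Q$.
By Eq.~(\ref{bf}),
\begin{align}
 \la Q+\alpha+1|B\cO|Q\ra&=c_\alpha(Q)\,e^{-i(y-y')(Q+\alpha+1/2)}
 (1-e^{iy})^\alpha(1-e^{-iy'})^\alpha,\\
 \la Q+\alpha+1|\cO B|Q\ra&=c_\alpha(Q+1)\,e^{-i(y-y')(Q+1/2)}
 (1-e^{-iy})^\alpha(1-e^{iy'})^\alpha .
\end{align}
The two functions of $y,y'$ coincide on $(0,2\pi)^2$, so
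Eq.~(\ref{local}) makes $c_\alpha$ independent of $Q$. The projection of
$\cO|0\ra$ on the R ground states is $\lambda^2|{\rm RR}\ra$, where
$\lambda=\la{\rm R}|\sigma|0\ra\ge0$. Thus $c_\alpha=\lambda^2/\sqrt2$.
After a translation by $y$, both $\cO$ and its adjoint are given on the
subspace $\bar Q=Q$ by
\begin{equation}
 \cO(y)=\frac{\lambda^2}{\sqrt2}\sum_{\alpha=\pm1/2}
 U^\alpha W_\alpha(y)\bar W_\alpha(y),\qquad U^\alpha|Q\ra=|Q+\alpha\ra .
 \label{vertex}
\end{equation}

Lattice products of spin operators at distinct $x$ converge to the
corresponding products of $\sigma$. Indeed, the operators in
Eq.~(\ref{bound}) are bounded and converge weakly, and they are separated
by factors $e^{-xH_N}$ that converge in norm to compact operators. On the
infinitely long tube Eq.~(\ref{vertex}) gives
\begin{equation}
 (G_n^\infty)^2=\lambda^{2n}2^{-n/2}\sum_{\epsilon:\,\Delta=0}\ \prod_{j<l}
 \Big|2\sinh\frac{z_j-z_l}2\Big|^{\epsilon_j\epsilon_l/2}.
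 \label{inf}
\end{equation}
In particular $G_2^\infty\sim\lambda^2|z_1-z_2|^{-1/4}$ at short distance.
By the Griffiths inequalities, $G_2^\infty$ lies between the free and the
plus two-point functions of a fixed small square. Hence $\lambda=1$ for
every subsequence.

We can now prove (I). Order the points so that $x_1<\dots<x_n$. Insert the
spins between $v_\nu$ and the transpose of $v_\mu$, which is
$v_{-\mu}^\dagger$. By Eq.~(\ref{ends}) this lattice amplitude tends to
$e^{i\pi(\mu+\nu)/8}\mathcal A_{\mu,\nu}$, where
\begin{equation}
 \mathcal A_{\mu,\nu}=\la F|e^{i\pi\mu\cL}e^{-(t-x_n)H}\sigma(y_n)\cdots
 e^{-(x_2-x_1)H}\sigma(y_1)e^{-x_1H}e^{i\pi\nu\cL}|F\ra .
 \label{amp}
\end{equation}
Its square is the same expression in the doubled space. From
$(\psi_k+i\bar\psi_{-k})|F\ra=0$ we find that $J_n-\bar J_{-n}$
annihilates $|F\ra\otimes|F\ra$ for all $n$. Moreover, for $Q>0$,
\begin{equation}
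 |F\ra\otimes|F\ra=\prod_{k>0}\prod_\pm(1-i\Psi^\pm_{-k}\bar\Psi^\pm_{-k})|0\ra,
 \qquad
 |\pm Q\ra=\prod_{0<k<Q}(i\Psi^\pm_{-k}\bar\Psi^\pm_{-k})|0\ra ,
\end{equation}
where the second formula follows from Eq.~(\ref{bf}). Therefore
\begin{equation}
 |F\ra\otimes|F\ra=\sum_{Q\in\mathbb Z}(-1)^Q
 \exp\Big(\sum_{m>0}\frac{J_{-m}\bar J_{-m}}m\Big)|Q\ra .
\end{equation}

Choose $\alpha_j=\epsilon_j/2$ in each factor (\ref{vertex}), and call the
final charge $Q$, so that the initial one is $Q-\Delta$. The charge
$Q(x)$ along the tube carries the weight $\exp[-\int_0^tQ(x)^2dx]$. After
including the end phases and summing over $Q$, the charges contribute
\begin{equation}
 \Theta_\epsilon\,\exp\Big[-\frac14\sum_jx_j
 +\sum_{j<l}\alpha_j\alpha_l(|x_j-x_l|-x_j-x_l)\Big].
 \label{charge}
\end{equation}
Normal ordering of the oscillators gives
$\prod_{j<l}|1-e^{z_j-z_l}|^{2\alpha_j\alpha_l}$. Each pair
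$b=J_m/\sqrt m$, $\bar b=\bar J_m/\sqrt m$ then gives the Gaussian factor
\begin{equation}
 \la e^{\rho'b\bar b}\,e^{ub^\dagger+\bar u\bar b^\dagger}
 e^{-vb-\bar v\bar b}\,e^{\rho b^\dagger\bar b^\dagger}\ra
 =\frac1{1-\rho\rho'}
 \exp\frac{\rho'|u|^2+\rho|v|^2-2\rho\rho'\re(uv)}{1-\rho\rho'} .
\end{equation}
Here $\rho=(-1)^{\nu m}$, $\rho\rho'=q^m$,
$u=m^{-1/2}\sum_j\alpha_je^{m\bar z_j}$, and
$v=m^{-1/2}\sum_j\alpha_je^{-m\bar z_j}$. Using
$\sum_{m>0}w^m/[m(1-q^m)]=-\ln(w;q)$, the product over $m$ becomes
\begin{equation}
 \frac1{(q;q)}\prod_{j,l}\left|
 \frac{(qe^{z_j-z_l};q)^2}{(e^{-w_{jl}};q)(qe^{w_{jl}};q)}
 \right|^{\alpha_j\alpha_l},\qquad w_{jl}=z_j+\bar z_l+i\pi\nu .
\end{equation}
All series converge for $0<x_1<\dots<x_n<t$. The exponentials in
Eq.~(\ref{charge}) and the normal-ordering factor complete these products
to the functions $E$. The result is
$\mathcal A_{\mu,\nu}^2=S_{\mu,\nu}$.

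The sign of the square root follows from Eq.~(\ref{split}). The vectors
$v_{\rm e}$, $v_{\rm o}$, $v_0$, and all the operators between them, are
nonnegative in the high-temperature basis. Each lattice amplitude is
therefore a nonnegative combination of $1$ and $\pm i$ for the Klein
bottle, and of $e^{\pm i\pi/4}$ for the M\"obius strip. Its real part is
nonnegative, so it must tend to
$\re\sqrt{e^{i\pi(\mu+\nu)/4}S_{\mu,\nu}}$. The amplitudes for $(\mu,\nu)$
and $(-\mu,-\nu)$ are complex conjugates, and summing over the labels in
Table~\ref{tab} gives Eq.~(\ref{Y}). Without spins,
$\mathcal A_{\mu,\nu}=\prod_{k>0}(1+e^{i\pi(\mu+\nu)k-2tk})$. This is
positive for K and C. For M it is nonzero, and the amplitude has argument
in $[-\pi/4,\pi/4]$. Thus $Y_0>0$. The limit $Y_n/Y_0$ is the same for all
subsequences, which proves (I).

For (II), surround two sites at lattice distance $d$ on the Klein bottle
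by disjoint boxes of radius $cd$. Equation (\ref{box}) gives
$\la s_us_v\ra\le C(1+d)^{-1/4}$. The bound persists on the M\"obius
strip, which has fewer bonds. By Newman's Gaussian inequality \cite{ineq},
an $n$-spin correlation is at most the sum over pairings of products of
two-spin correlations. This is an integrable majorant for
Eq.~(\ref{main}), which holds almost everywhere in $\Omega^n$. So
$\la\Phi^n\ra\to I_n$. The same inequality gives
$\la\Phi^n\ra\le(n-1)!!\,C^n$, which implies Eq.~(\ref{mgf}) and
convergence in distribution. The argument applies equally to the cylinder,
and to the torus, where the rescaled spin correlations converge by
Ref.~\cite{bi}.

We next consider the dependence on the aspect ratio. Let $\kappa_n$ be the
limiting $n$th cumulant of $\Phi$, so that $g=-\kappa_4/(2\kappa_2^2)$.

(III) {\it There is a constant $g_*>0$ such that, as $a\to\infty$,}
\begin{gather}
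 g_{\rm T}=\frac{g_*}a+O(e^{-ca}),\qquad
 g_{\rm C}=\frac{g_*}a+O(a^{-2}),\qquad
 g_{\rm K},\,g_{\rm M}=\frac{4g_*}a+O(a^{-2}),
 \label{four}\\
 2\kappa_n^{\rm M}(a)=\kappa_n^{\rm K}(a)+\kappa_n^{\rm C}(a/4)+O(e^{-ca})
 \quad\text{\it for every }n,
 \label{sum}\\
 \frac2{g_{\rm M}(a)}=\frac1{g_{\rm K}(a)}+\frac1{g_{\rm C}(a/4)}+O(a^{-1}).
 \label{harm}
\end{gather}
{\it As $a\to0$,}
\begin{equation}
 g_{\rm K}-g_{\rm T}=O\big(a^{-2}e^{-9\pi/(4a)}\big),\qquad
 g_{\rm M}-g_{\rm C}=O\big(a^{-2}e^{-3\pi/(2a)}\big).
 \label{small}
\end{equation}

To prove this, introduce a complex field through $V(h)=DVD$, where
$D=\exp(hC_\sigma^{-1}\delta^{15/8}\sum_js_j/2)$. For $r\le3N$ and
$|h|\le1$ we have, entry by entry in the spin basis,
\begin{equation}
 |V(h)^r-V^r|\le C|h|\,V^r .
 \label{block}
\end{equation}
Indeed, the ratio of the entries of $V(h)^r$ and $V^r$ is
$\la e^{h\Phi'}\ra$, where $\Phi'$ is the magnetization of a block with
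fixed end rows, and $|e^{h\Phi'}-1|\le|h|(e^{\Phi'}+e^{-\Phi'})$. As in
Ref.~\cite{cgn}, the FKG and GHS inequalities give
$\la e^{\pm\Phi'}\ra\le\exp(\la\Phi'\ra^++\frac12\la\Phi'^2\ra^+)$, with
plus end rows on the right. This is bounded by Eq.~(\ref{box}), applied
to disjoint boxes that avoid the boundary. The same argument applies to
the vector $w(h)$ of Boltzmann weights of an end piece with $N$ rings. By
Eq.~(\ref{ends}) we may normalize it so that $\la0|w(0)\ra=1$ and
$\|w(0)\|\le C$. Then $\|w(h)-w(0)\|\le C|h|$.

The operator $V^N$ has the simple eigenvalue 1, and the next one tends to
$e^{-\pi/4}$. Equation (\ref{block}) gives $\|V(h)^N-V^N\|\le C|h|$.
Analytic perturbation theory therefore applies in a disk $|h|\le h_0$
independent of $N$. It yields a simple eigenvalue $e^{f(h)}$ of $V(h)^N$,
with $|f|\le1/4$, whose projector $\Pi$ satisfies
$\|V(h)^{Nr}(1-\Pi)\|\le Ce^{-r/2}$. Since $\Pi$ is symmetric and of rank
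one, its matrix element between two end vectors factorizes. With
$\ell=t/2\pi$ we obtain, uniformly in $N$ and $h$,
\begin{equation}
 \ln\la e^{h\Phi}\ra=\ell f(h)+f_{\rm left}(h)+f_{\rm right}(h)+O(e^{-c\ell}).
\end{equation}
Each end term is bounded and analytic, and depends only on the type of
that end. For the torus the end terms are absent. There the remainder is
controlled by the Hilbert-Schmidt norms of two blocks with $N\le r\le2N$,
which are bounded by Eq.~(\ref{block}).

Take $L_1$ even, so that all crosscaps can be chosen through bonds.
Cauchy's formula and a subsequence $N\to\infty$ give
\begin{equation}
 \kappa_n=\ell A_n+B_n^{\rm left}+B_n^{\rm right}+O(e^{-c\ell}).
 \label{cum}
\end{equation}
Here $\ell=a/4$ for K and M, and $\ell=a$ for T and C. Two M\"obius strips
have the same four ends as one Klein bottle and one cylinder, which proves
Eq.~(\ref{sum}).

Equations (\ref{four}) and (\ref{harm}) follow by expanding
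Eq.~(\ref{cum}), with $g_*=-A_4/(2A_2^2)$, once we know that $A_2>0>A_4$.
The integrands of $\kappa_2$ and $-\kappa_4$ are nonnegative by the
Griffiths and Lebowitz inequalities. Far from both ends,
Eq.~(\ref{amp}) shows that they tend to the values given by
Eq.~(\ref{inf}). There $G_2^\infty>0$. At the corners of a small tilted
square of side $d$, the connected four-point function is asymptotic to
$(2^{1/4}-2-2^{-1/4})d^{-1/2}<0$. Integrating over the translates of a
neighborhood of such a configuration gives $\kappa_2,-\kappa_4\ge c\ell$,
as required.

For small $a$ we transfer along $y$ instead, with rows of $N=L_1$ sites
and $\ell=1/a$. The rows are rings for T and K, and open segments for C
and M. Equation (\ref{block}) holds for both. The untwisted and twisted
partition functions are ${\rm Tr}\,V(h)^{L_2}$ and
${\rm Tr}\,\cR V(h)^{L_2}$, where the reflection $\cR$ commutes with
$V(h)$. They differ by twice the trace over the subspace $\cR=-1$.

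On the ring, the levels of $H$ below $9/8$ are $0$, $1/8$, and $1$, all
simple. The first two have $\cR=1$ by the Perron-Frobenius argument above.
So does the third, since it overlaps the symmetric vector $v_0$. On the
open segment the levels of $-\ln V$ are the sums of distinct
$\gamma(\theta_j)$, where \cite{abraham}
\begin{equation}
 N\theta_j+\arctan\Big(\sqrt2\tan\frac{\theta_j}2\Big)
 =\Big(j-\frac12\Big)\pi,\qquad j=1,\dots,N .
\end{equation}
Hence ${\rm Tr}\,V^N$ is bounded, and the three lowest levels of
$-N\ln V$ tend to $0$, $\pi/2$, and $3\pi/2$. The first two are the
leading states of the two spin-flip sectors, so again they have $\cR=1$.
The norm of $V^N$ on $\cR=-1$ is thus at most $\varrho+o(1)$, with
$\varrho=e^{-9\pi/4}$ for the ring and $\varrho=e^{-3\pi/2}$ for the
segment.

For $|h|\le1/\ell$ both partition functions are $O(1)$, and the untwisted
one is at least 1 at $h=0$. As $N\to\infty$ they differ by at most
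$C(\varrho+C/\ell)^{\ell-3}=O(\varrho^\ell)$. By Cauchy's formula the
$n$th moments differ by $O(\ell^n\varrho^\ell)$. Comparison with disjoint
free squares gives $\la\Phi^2\ra\ge c\ell$, and
$\la\Phi^4\ra\le3\la\Phi^2\ra^2$. The Binder parameters therefore differ
by $O(\ell^2\varrho^\ell)$. This is Eq.~(\ref{small}), and (III) is
proved.

The formulas can be checked against earlier work. Let $t\to\infty$ on the
Klein bottle with two points fixed near one crosscap. Then $q\to0$, only
$Q=0$ survives, and Eq.~(\ref{main}) reduces to
\begin{equation}
 \frac{G_2}{G_2^\infty}=
 \frac{\sqrt{1+\sqrt{1-\eta}}+(\sqrt2-1)\sqrt{1-\sqrt{1-\eta}}}
 {\sqrt2\,(1-\eta)^{1/8}},\qquad
 \eta=\frac{|\sinh[(z_1-z_2)/2]|^2}{\cosh x_1\cosh x_2}.
\end{equation}
This is the projective-plane correlator of Refs.~\cite{fps,zwwt}, now
derived from the lattice. The constant $g_*$ is, up to normalization, the
cumulant amplitude of the periodic strip studied by Burkhardt and Derrida
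\cite{bd}.

Result (III) accounts for the grouping seen by Kaneda and Okabe \cite{ko}.
At large $a$ the Klein bottle goes with the M\"obius strip and the torus
with the cylinder, and the ratio between the two groups tends to exactly
four. The twist doubles the circumference and halves the length. At small
$a$ the Klein bottle goes with the torus and the M\"obius strip with the
cylinder. Since $g_{\rm T}(a)=g_{\rm T}(1/a)$, the asymmetry of the Klein
bottle is also fixed: $g_{\rm K}(a)/g_{\rm K}(1/a)\to4$ as $a\to\infty$.

In summary, we have proved that the spin correlations of the critical
Ising model on the M\"obius strip and the Klein bottle converge to the
explicit functions (\ref{S})--(\ref{main}). They determine the FSS limit
of the magnetization distribution and the Binder parameter at every aspect
ratio. Equations (\ref{four})--(\ref{small}) relate the Binder parameters
of different boundary conditions in the two limits of the aspect ratio.

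Several questions remain. We have worked at $T=T_c$ and have not treated
the rectangle with four free sides. The splitting (\ref{split}) holds at
any temperature, but the identification (\ref{vertex}) uses criticality,
so the thermal FSS functions need another argument. We have not evaluated
the integrals $I_n$ numerically; doing so would give reference values for
simulations. It would also be interesting to know whether
$g_{\rm K}>g_{\rm T}$ and $g_{\rm M}>g_{\rm C}$ hold for all $a$, and not
only for large $a$.

\end{document}
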